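# Equations versus parametrizations: the motivic measure of curve germs in arbitrary varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorsky proved that the motivic measure on equations of complex plane curve germs has density $\mathbb L^{-\delta}$ with respect to the measure on parametrizations. We extend this to reduced curves in varieties of any dimension, singular or not, over any perfect field. For complete intersections with $r$ branches in a smooth $n$-fold the density is $\mathbb L^{(n-3)\delta-(n-2)r}$. For other curves in a smooth variety it is corrected by the difference between the Deligne and Tjurina numbers. We deduce the exact distribution of the number of equations of a space curve, and a mass formula for complete intersection curve singularities.

## 1. Introduction

### 1.1. Previous results

Let $\nu$ be the motivic measure on function germs of Campillo, Delgado and Gusein-Zade [CDG]. Let $\mu$ be the motivic measure on unordered tuples of arcs, each taken modulo rescaling of the parameter [GLM, Go]. Gorsky [Go, Theorem 2] proved that, for a measurable set $\Sigma$ of curve germs in $(\mathbb C^2,0)$,
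$$\nu\{f:(f)\in\Sigma\}=(\mathbb L-1)\int_\Sigma\mathbb L^{-\delta}\,d\mu. \tag{1}$$
To my knowledge this is still the most general comparison of the two measures.

There are several related results.

- Elias [El] defined a motivic measure on curve singularities in affine space by truncating their ideals. Our measure $\eta$ below is a variant of this idea.
- The McKay correspondence [DL2] for symmetric groups connects Hilbert schemes of points with mass formulas for local fields (Wood–Yasuda [WY], Yasuda [Ya]).
- Kivinen, Oblomkov and Wyss [KOW] use arcs on relative Hilbert schemes to express principal Hilbert schemes and Poincaré series of plane curves as discriminant integrals.

The new results are Theorems A and B, which extend (1) beyond the complex plane and beyond complete intersections, and their corollaries.

### 1.2. Setting

Let $k$ be a perfect field and $K_0$ the Grothendieck ring of $k$-varieties. We impose $[Y]=[Y']$ whenever a morphism $Y\to Y'$ is bijective on geometric points; in characteristic zero this relation already holds. Let $\mathcal M$ be the dimensional completion of $K_0[\mathbb L^{-1}]$. Put $q=\mathbb L^{-1}$ and $(q)_m=\prod_{i=1}^m(1-q^i)$.

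Let $X\subset\mathbb A^s$ be a reduced closed subscheme of pure dimension $n\ge2$ through the origin $o$, with Jacobian ideal $\mathfrak j$. Let $x$ be the first coordinate, and assume $dx\ne0$ at the generic points of $X$. We describe sets by their points over algebraically closed fields $K\supset k$. We write $(A,\mathfrak m)$ for the completed local ring of $X_K$ at $o$.

Put $S=K[[t]]^r$ and $Q=K((t))^r$. An *$r$-arc* is a homomorphism $\gamma:A\to S$ given by a point of $X$ with coordinates in $tS$. We also write $x$ for $\gamma(x)$. A dot denotes $d/dt$, and $\operatorname{ord}a=\dim S/aS$.

A *curve* is a radical ideal $I\subset A$ such that $R=A/I$ has dimension one, no branch lies in $\operatorname{Sing}X$, and $dx\neq0$ on every branch. These conditions discard only a null set of equations (Lemma 6). A *parametrization* is an $r$-arc with kernel $I$ that makes $S$ the normalization of $R$. With $\mathfrak c$ the conductor, put
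$$\delta=\dim S/R,\qquad c=\dim S/\mathfrak c,\qquad d=\dim R/xR.$$

**The density.** Let $T\subset S^s$ be the module of continuous derivations $A\to S$. It is a direct summand of rank $n$. The curve and $X$ are smooth at the generic points of the curve, so restriction to $I$ gives an exact sequence
$$0\to Q\dot\gamma\to T\otimes_S Q\to W:=\operatorname{Hom}_A(I,Q)\to0. \tag{2}$$
The module $W$ contains two lattices: the image $\mathcal N_\gamma$ of $T$, and the normal module $\mathcal N_I=\operatorname{Hom}_A(I,R)$. For lattices write $[L:L']=\dim L/(L\cap L')-\dim L'/(L\cap L')$. Let $\beta_i$ be the vanishing order of $\dot\gamma$ on the $i$-th branch, and let $\beta=\sum\beta_i$. Define
$$\rho=[\mathcal N_\gamma:\mathcal N_I]+\beta.$$
This integer does not involve $x$.

**The measures.** For $B\ge1$ let $\mathcal C_B$ be the set of curves with
$$r\le B,\qquad t^BS\subset R\cap\dot xS\cap\mathfrak jS.$$
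These sets exhaust all curves. A *cylinder* is a subset $\Sigma$ of some $\mathcal C_B$ whose sets $\widetilde\Sigma_r$ of parametrizations with $r$ branches are defined, among $r$-arcs, by constructible conditions on finitely many coefficients.

Let $G_r=\mathbb G_m^r\rtimes\mathfrak S_r$ act by rescaling and permuting the branches. Let $j_M$ denote reduction modulo $t^M$, and put $\pi_N(I)=I+x^NA$. For $M,N\gg0$ set
$$\mu(\Sigma)=\sum_r[j_M\widetilde\Sigma_r/G_r]\,\mathbb L^{-nr(M-1)},\qquad
\eta(\Sigma)=\sum_d[\pi_N\Sigma_d]\,\mathbb L^{-(n-1)Nd},$$
where $\Sigma_d$ is the part of $\Sigma$ with the given $d$. The measure $\mu$ counts parametrizations, and for $X=\mathbb C^2$ it is the measure in (1). The measure $\eta$ counts ideals.

A set $\Sigma$ of curves is *measurable* if each $\Sigma\cap\mathcal C_B$ can be approximated by cylinders of $\mathcal C_B$ in the usual way [CNS]: the error is covered by countably many such cylinders of uniformly small measure. We put $\int_\Sigma=\lim_B\int_{\Sigma\cap\mathcal C_B}$.

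Finally, a space $\Phi$ of tuples or matrices with entries in $\mathfrak m$ carries the measure of total mass one given on cylinders by $\nu(E)=[E\bmod\mathfrak m^m]/[\Phi\bmod\mathfrak m^m]$ for $m\gg0$.

### 1.3. Results

Let $\tau=\dim T^1_R$ be the Tjurina number and $e=3\delta-[\operatorname{Der}S:\operatorname{Der}R]$ the Deligne number [De]. Let $\omega_X$ be the canonical module, realized as the module of regular differential forms [KW]. For normal $X$ these are the $n$-forms regular on the smooth locus. Put $\kappa=[\omega_XS:\bigwedge^nT^\vee]$; it vanishes if $X$ is smooth.

**Theorem A.** *Let $\Sigma$ be a cylinder. The expressions defining $\mu(\Sigma)$ and $\eta(\Sigma)$ stabilize, $\rho$ has finitely many level sets on $\Sigma$, all of them cylinders, and*
$$\eta(\Sigma)=\int_\Sigma\mathbb L^{\rho-(n-2)r}\,d\mu\qquad\text{in }K_0[\mathbb L^{-1}]. \tag{3}$$
*Moreover:*

1. *If $X$ is smooth, then $\rho=(n-3)\delta+e-\tau$.*
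2. *If $X$ is Cohen–Macaulay and $I$ has $n-1$ generators, then $\rho=(n-1)\delta-c+\kappa$. If $X$ is also Gorenstein, this equals $(n-3)\delta+\kappa$.*
3. *If $X=\mathbb A^3$, then $\rho=0$ for every curve.*

**Theorem B.** *The following integrals converge, and the identities hold in $\mathcal M$.*

*(a) Let $X$ be Cohen–Macaulay, and let $\Sigma$ be a measurable set of curves with $n-1$ generators. Then*
$$\nu\{f\in\mathfrak m^{\oplus(n-1)}:(f)\in\Sigma\}
=\mathbb L^{n-1}(q)_{n-1}\int_\Sigma\mathbb L^{(n-1)\delta-c+\kappa-(n-2)r}\,d\mu.$$
*For smooth $X$ the exponent is $(n-3)\delta-(n-2)r$.*

*(b) Let $X=\mathbb A^3$, and let $\Sigma$ be a measurable set of curves needing exactly $p+1$ generators. Write $I_p(\phi)$ for the ideal of maximal minors. Then*
$$\nu\{\phi\in\operatorname{Mat}_{(p+1)\times p}(\mathfrak m):I_p(\phi)\in\Sigma\}
=\mathbb L^{p(p+1)}\frac{(q)_p(q)_{p+1}}{1-q}\int_\Sigma\mathbb L^{-r}\,d\mu.$$

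Formula (1) is the case $X=\mathbb C^2$ of (a). Part (b) covers all curves in $\mathbb A^3$, and $\delta$ disappears from it. Identity (3) needs no completion, so Euler characteristics and point counts can be applied to it. Applications are given in §6.

## 2. Preliminaries

We use the following standard **fibration principle**. Let $Y\to Z$ be a map of constructible sets with constructible graph, and let $P,P'$ be $k$-varieties. Suppose that $[Y_z][P'_F]=[P_F]$ for every point $z$ of $Z$ with values in a perfect field $F$. Then $[Y][P']=[Z][P]$. To see this, replace $Y$ by the graph, apply the hypothesis over the perfect closure of a generic point of $Z$, spread out, and use Noetherian induction.

We also use Greenberg's theorem that the jets which lift to arcs form a constructible set (see [DL1, CNS]).

**Lemma 1.** *The set $\mathcal C_B$ is a cylinder, defined by conditions modulo $t^{2B+1}$. If $\gamma$ parametrizes a curve in $\mathcal C_B$ and $\gamma'\equiv\gamma\bmod t^{2B+1}$, then $\gamma'(A)=R$ and $\gamma'(x)R=xR$.*

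*Proof.* The condition $t^B\in\dot xS\cap\mathfrak jS$ is constructible modulo $t^{2B+1}$, and it implies $t^{B+1}\in xS$. Given this condition, Nakayama's lemma over $K[[x]]$ shows that $t^BS\subset\gamma(A)$ is equivalent to
$$t^BS\subset\gamma(A)+t^{2B+1}S.$$
This is again a constructible condition on the jet. When it holds, the jet determines $\gamma(A)$, and $S$ is the normalization of $\gamma(A)$. Finally, $\gamma'(x)-x\in xt^BS\subset x\mathfrak m_R$. ∎

For a curve in $\mathcal C_B$, the ring $R$ is free of rank $d$ and generically étale over $K[[x]]$. The different of $S$ is $\dot xS$. Hence the discriminant of $R$ has $x$-adic valuation
$$\Delta=2\delta+\operatorname{ord}\dot x\le3B^2.$$
Part (a) of the next lemma is a form of Krasner's lemma. Its proof is the classical Hochschild argument with a separability idempotent.

**Lemma 2.** *(a) Let $R'$ be a finite free $K[[x]]$-algebra and let $N>2\Delta$. Every $K[[x]]$-algebra isomorphism $R/x^N\to R'/x^N$ agrees modulo $x^{N-\Delta}$ with an isomorphism $R\to R'$.*

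*(b) One has $x^\Delta\mathcal N_I\subset\mathcal N_\gamma$.*

*Proof.* Take a basis $a_i$ of $R$, and let $a_i'\in R$ be $x^\Delta$ times the dual basis for the trace form. Then
$$\sum a_ia_i'=x^\Delta,\qquad\sum ua_i\otimes a_i'=\sum a_i\otimes ua_i'\quad(u\in R). \tag{4}$$

(a) Lift the isomorphism to a linear map $\sigma:R\to R'$. Its defect $\epsilon(u,v)=\sigma(uv)-\sigma(u)\sigma(v)$ lies in $x^NR'$ and satisfies
$$\sigma(a)\epsilon(u,v)-\epsilon(au,v)+\epsilon(a,uv)-\epsilon(a,u)\sigma(v)=0.$$
Put $\psi(v)=x^{-\Delta}\sum\sigma(a_i)\epsilon(a_i',v)\in x^{N-\Delta}R'$. In the last identity take $a=a_i'$, multiply by $x^{-\Delta}\sigma(a_i)$, and sum over $i$. By (4),
$$\epsilon(u,v)-\sigma(u)\psi(v)+\psi(uv)-\psi(u)\sigma(v)\equiv0\pmod{x^{2N-\Delta}}.$$
So the defect of $\sigma+\psi$ is divisible by $x^{2N-2\Delta}$, and $2N-2\Delta>N$. Iteration converges to a multiplicative map congruent to $\sigma$ modulo $x^{N-\Delta}$. It is bijective by Nakayama's lemma.

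(b) By (2), an element of $\mathcal N_I$ is represented by some $v\in T\otimes Q$ with $v(x)=0$. This $v$ induces a $K[[x]]$-derivation $D:R\to Q/R$. Applying $a\otimes a'\mapsto a'D(a)$ to (4) gives $x^\Delta D=0$. Hence $x^\Delta v\in T$. ∎

## 3. Proof of the change of variables formula (3)

Fix $B$, $N\ge10B^2$ and $M\ge(N+1)(B+1)$. Let $I\in\mathcal C_B$ have parametrization $\gamma$, and put $J=\pi_N(I)$. Since $t^MS\subset x^NR$, we have
$$J=x^NA+\ker(A\to S/t^MS). \tag{5}$$
Thus $J$, viewed as a subspace of $A/\mathfrak m^M$, is a constructible $G_r$-invariant function of $j_M\gamma$. We shall compute the fibres of this function.

Call an ideal $I'$ a *lift* of $J$ if $A/I'$ is finite free over $K[[x]]$ and $I'+x^NA=J$. Every curve with truncation $J$ is a lift.

### 3.1. A slice transverse to the reparametrizations

Put $b=(t^{\beta_1},\dots,t^{\beta_r})\in S$ and $\theta=\dot\gamma/b$. Note that $\beta_i\le B$. On each branch choose a coordinate whose value on $\theta$ is a unit. These choices define a linear form $\lambda:S^s\to S$. Put $V=T\cap\ker\lambda$, and choose a complement $V'$ of $V$ in $\ker\lambda$. Then
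$$T=S\theta\oplus V,\qquad S^s=T\oplus V',\qquad V\cong\mathcal N_\gamma.$$

We claim that for each $v\in t^{B+1}V$ there is a unique $w(v)\in t^{B+1}V'$ such that
$$\gamma_v=\gamma+v+w(v)$$
lies on $X$. This is the usual Hensel argument, as in [DL1].

Work on one branch. Choose equations $g=(g_1,\dots,g_{s-n})$ in the ideal of $X$ having a Jacobian minor of order at most $B$ along $\gamma$. Then $Dg(\gamma)$ is injective on $V'$, and its cokernel is killed by $t^B$. The equation $g(\gamma+v+w)=0$ reads
$$w=-\bigl(Dg(\gamma)|_{V'}\bigr)^{-1}(\text{terms of degree}\ge2\text{ in }v+w).$$
The right side is a contraction of $t^{B+1}V'$. Its fixed point $w(v)$ is a convergent power series in $v$.

Let $h$ be any equation of $X$. The schemes $X$ and $\{g=0\}$ agree near the generic point of the branch, so $ah\in(g)$ for a polynomial $a$ with $a(\gamma)\neq0$. Then $a(\gamma_v)h(\gamma_v)=0$ as a power series in $v$, and the first factor is nonzero. Hence $h(\gamma_v)=0$, which proves the claim.

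The fixed point equation also gives three facts.

- Each coefficient of $w(v)$ is a polynomial in the coefficients of $v$.
- One has $\gamma_v\equiv\gamma_{v'}\bmod t^M$ if and only if $v\equiv v'\bmod t^M$.
- If $v\in\mathfrak bV$ for an ideal $\mathfrak b\subset t^{B+1}S$, then $w(v)\in t^{-B}\mathfrak b^2V'$.

Take $\mathfrak b=x^{N-\Delta}S$. By the choice of $N$ we have $\mathfrak b\subset t^{2B+1}S$ and $t^{-B}\mathfrak b^2\subset x^{N+1}t^BS\subset x^{N+1}R$. Taylor's formula therefore gives
$$\gamma_v(f)\equiv v(f)\pmod{x^{N+1}R}\qquad(f\in I,\ v\in\mathfrak bV). \tag{6}$$
Put
$$\Lambda=\{v\in V\otimes Q:v(I)\subset x^NR\}\cong x^N\mathcal N_I.$$
By Lemma 2(b) and the choice of $M$, we have $t^MV\subset\Lambda\subset\mathfrak bV$.

Write $\operatorname{Aut}S=G_r\ltimes U$, where $U$ consists of the substitutions $t\mapsto t+\xi$ with $\xi\in t^2S$. Let $U'\subset U$ be the subgroup with $b\xi\in t^MS$. For $\gamma'\equiv\gamma\bmod t^{2B+1}$ and $\xi\in t^{B+1}S$, Taylor's formula gives
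$$\gamma'(t+\xi)-\gamma'(t)\in b\xi\,(\theta+tS^s). \tag{7}$$

**Proposition 3.** *(a) The lifts of $J$ are exactly the ideals $\ker\gamma_v$ with $v\in\Lambda$. They are curves in $\mathcal C_B$.*

*(b) Let $h\in\operatorname{Aut}S$ and $v,v'\in\Lambda$. Then $h\gamma_{v'}\equiv\gamma_v\bmod t^M$ if and only if $h\in U'$ and $v-v'\in t^MV$.*

*Proof.* (a) Let $v\in\mathfrak bV$. By Lemma 1, $\gamma_v$ parametrizes a curve in $\mathcal C_B$, its image is $R$, and
$$\pi_N(\ker\gamma_v)=\gamma_v^{-1}(x^NR).$$
This ideal has the same colength as $J$, so it equals $J$ exactly when it contains $I$. By (6), this means $v\in\Lambda$.

Now let $I'$ be any lift. By Lemma 2(a), $I'$ is the kernel of a surjection $\gamma':A\to R$ with $\gamma'\equiv\gamma\bmod\mathfrak b$. Hensel's lemma gives $\xi\in b^{-1}\mathfrak b$ with $\lambda\gamma'(t+\xi)=\lambda\gamma(t)$. By (7), $\gamma'(t+\xi)$ lies in $\gamma+\mathfrak b\ker\lambda$. So it equals $\gamma_v$ for some $v\in\mathfrak bV$. By the first paragraph, $v\in\Lambda$.

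(b) Sufficiency follows from (7). Conversely, the congruence implies that $h$ is the identity on $R$ modulo $t^{2B+1}S$. Since $R\supset t^BS$, the automorphism $h$ preserves each branch, and
$$h(t)=h(t^{B+1})/h(t^B)=t+\xi,\qquad\xi\in t^{B+1}S.$$
We have $\lambda\gamma_v=\lambda\gamma_{v'}$, and $\lambda(\theta)$ is a unit. Applying $\lambda$ to (7) therefore gives $b\xi\in t^MS$. So $h\in U'$. Using (7) again gives $\gamma_v\equiv\gamma_{v'}\bmod t^M$, hence $v-v'\in t^MV$. ∎

### 3.2. Fields of definition

**Lemma 4.** *Suppose $K$ is the algebraic closure of a perfect field $F$, and $J\in\pi_N\mathcal C_B$ is defined over $F$. Then $J$ has a lift defined over $F$.*

*Proof.* For a lift $I'$ define
$$\ell_{I'}:J\to A/(J+xA),\qquad f+x^Na\mapsto a\quad(f\in I').$$
This is well defined because $x$ is a nonzerodivisor modulo $I'$. Its kernel is $I'+x^{N+1}A$.

Let $I'=\ker\gamma_v$. We have $\gamma_v\equiv\gamma\bmod x^2R$. So (6) shows that $\ell_{I'}$ sends $f\in I$ to $x^{-N}v(f)\in R/xR$. On $x^NA$ the map $\ell_{I'}$ does not depend on $v$. By Proposition 3(a), the maps $\ell_{I'}$ therefore form an affine subspace of the finite-dimensional space $\operatorname{Hom}_A(J,A/(J+xA))$.

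This subspace is Galois stable, so it has an $F$-point. The kernel of that point is an $F$-rational member $J_{N+1}$ of $\pi_{N+1}\mathcal C_B$ lying over $J$. Iterating, we get compatible $F$-rational ideals $J_m$ with $A/J_m$ free over $K[x]/(x^m)$. Their intersection is the required lift. ∎

### 3.3. Counting

Let $\Sigma\subset\mathcal C_B$ be a cylinder. We may assume that $r$ and $d$ are constant on it. Since $\gamma_v\equiv\gamma\bmod t^{N-3B^2}$, Proposition 3(a) shows that $\Sigma$ is a union of fibres of $\pi_N$ for all large $N$. Consider the constructible map given by (5):
$$j_M\widetilde\Sigma_r/G_r\longrightarrow\pi_N\Sigma.$$

Let $J$ be a point of the target over a perfect field $F$, and choose a lift $I$ over $F$. Its normalization over $F$ is $E[[t]]$ for an étale $F$-algebra $E$. All the choices in §3.1 can be made over $F$.

Because we have divided by $\mathfrak S_r$, the assignment $(\xi,v)\mapsto\gamma_v(t+\xi)$ does not depend on a numbering of the geometric branches. It therefore defines an $F$-morphism from the affine space
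$$(t^2S/b^{-1}t^MS)\times(\Lambda/t^MV)$$
to the fibre over $J$. The parametrizations of a given curve form one orbit of $\operatorname{Aut}S$, so Proposition 3 says that this morphism is bijective.

We have $[V:\Lambda]=[\mathcal N_\gamma:\mathcal N_I]+(n-1)Nd$. Hence the affine space has dimension
$$r(M-2)-\beta+(n-1)rM-[V:\Lambda]=nrM-2r-\rho-(n-1)Nd.$$
In particular $\rho$ depends only on $J$. It is a constructible function of $J$, because fibre dimension is constructible. So $\rho$ has finitely many level sets on $\Sigma$, and they are cylinders.

We may now assume that $\rho$ is constant. The fibration principle gives
$$[j_M\widetilde\Sigma_r/G_r]\,\mathbb L^{-nr(M-1)}
=\mathbb L^{(n-2)r-\rho}\,[\pi_N\Sigma]\,\mathbb L^{-(n-1)Nd}.$$
The left side does not involve $N$, and the right side does not involve $M$. So both stabilize, and (3) follows. ∎

## 4. Computation of the density

**Proof of A(1).** Choose formal coordinates on $X$, so that $T=S^n$. Identify $\operatorname{Der}S$ with $S\dot\gamma$. Then
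$$S^n\cap Q\dot\gamma=b^{-1}\operatorname{Der}S,\qquad R^n\cap Q\dot\gamma=\operatorname{Der}R.$$
The image of $R^n$ in $\mathcal N_I$ has cokernel $T^1_R$. Additivity of the index in (2) gives
$$n\delta=[S^n:R^n]=\bigl(\beta+[\operatorname{Der}S:\operatorname{Der}R]\bigr)+\bigl([\mathcal N_\gamma:\mathcal N_I]+\tau\bigr).$$
The right side is $\rho+3\delta-e+\tau$. ∎

The term $e-\tau$ cannot be omitted. For the coordinate axes in $\mathbb A^n$ with $n\ge3$, both $\mathcal N_I$ and $\mathcal N_\gamma$ consist of the maps sending each generator $y_iy_j$ to an element of $tS$ supported on branches $i$ and $j$. So $\rho=0$, whereas $(n-3)\delta=(n-3)(n-1)$.

**Proof of A(2).** Let $I=(f_1,\dots,f_{n-1})$. The $f_i$ form a regular sequence, so they identify $\mathcal N_I$ with $R^{n-1}$. Let $v_1,\dots,v_{n-1}$ be a basis of $V$, and put $\alpha=\operatorname{ord}\det(v_j(f_i))$. Then
$$\rho=(n-1)\delta-\alpha+\beta. \tag{8}$$

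The ring $A$ is finite free over $A_0=K[[x,f_1,\dots,f_{n-1}]]$. It is étale over $A_0$ at the generic point of each branch. Every component of $\operatorname{Spec}A$ contains a branch, so the extension is generically étale. For any such extension the regular differential forms are given by
$$\omega_XA=A^*\,dx\wedge df_1\wedge\dots\wedge df_{n-1},$$
where $A^*$ is the trace dual of $A$ over $A_0$ [KW]. For normal $X$ this is the ramification formula.

Duals and traces of finite free algebras commute with base change. So the image of $A^*$ in $Q$ is the trace dual $R^*$ of $R$ over $K[[x]]$. The trace dual of $R^*S$ is $\{a:aS\subset R\}=\mathfrak c$. Hence $R^*S=(\dot x\,\mathfrak c)^{-1}$.

On the basis $\theta,v_1,\dots,v_{n-1}$ of $T$, the form $dx\wedge df_1\wedge\dots\wedge df_{n-1}$ takes a value of order $\operatorname{ord}\dot x-\beta+\alpha$. Therefore
$$\kappa=(c+\operatorname{ord}\dot x)-(\operatorname{ord}\dot x-\beta+\alpha)=c+\beta-\alpha.$$
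Together with (8), this gives $\rho=(n-1)\delta-c+\kappa$. If $X$ is Gorenstein, then so is $R$, and $c=2\delta$. ∎

**Proof of A(3).** We use two facts, valid in every characteristic [BK, §7.4]. The Hilbert scheme $H=\operatorname{Hilb}^d(\mathbb A^2)$ is smooth, and the Hilbert–Chow morphism is crepant. Crepancy means that the form $\bigwedge_i dy_i\wedge dz_i$ on the locus of distinct points extends to a nowhere vanishing form $\Omega$ on $H$.

Use coordinates $x,y,z$. The curve defines a $K[[x]]$-point of $H$, along which the tangent bundle pulls back to $\mathcal N_I$. Hence $\Omega$ takes a unit value on a $K[[x]]$-basis of $\mathcal N_I$.

Let $L=S\partial_y\oplus S\partial_z\subset W$. Let $u_j$ be a $K[[x]]$-basis of $S$, and let $\sigma_i$ be the $d$ homomorphisms from $Q$ to a separable closure of $K((x))$. On the basis $u_j\partial_y,u_j\partial_z$ of $L$, the form $\Omega$ takes the value $\pm\det(\sigma_i(u_j))^2$. Up to sign this is the discriminant of $S$. Thus $[\mathcal N_I:L]=\operatorname{ord}\dot x$.

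On the other hand $\mathcal N_\gamma/L\cong S/\theta(x)S$, so $[\mathcal N_\gamma:L]=\operatorname{ord}\dot x-\beta$. Subtracting gives $\rho=0$. ∎

## 5. Proof of Theorem B

We treat (a) and (b) together. Let $\Phi$ be the relevant space of tuples or matrices, and let $I(\phi)$ be the ideal defined by $\phi\in\Phi$. Let $C_\Phi$ be the constant in front of the integral. A curve is *of type $\Phi$* if its minimal number of generators is $n-1$ in case (a), and $p+1$ in case (b).

We use the Hilbert–Burch theorem [Ei, Theorem 20.15]. Over a Noetherian local ring, a $(p+1)\times p$ matrix whose ideal of maximal minors has grade two gives a free resolution of that ideal. Conversely, every perfect ideal of grade two arises in this way.

In both cases it follows that the curves of type $\Phi$ are exactly the curves of the form $I(\phi)$. Also, $A/I(\phi)$ has dimension at least one, and it is Cohen–Macaulay when the dimension equals one.

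For a curve $I$ and $J=I+x^NA$ we have $J/x^NA\cong I/x^NI$. Hence
$$I/\mathfrak mI\cong J/(\mathfrak mJ+x^NA). \tag{9}$$
So the curves of type $\Phi$ in $\mathcal C_B$ form a cylinder.

**Lemma 5.** *Let $N\ge1$. Let $Z$ be a constructible set of truncations $\pi_N(I)$ of curves of type $\Phi$ with fixed $d$. Then $\{\phi:I(\phi)+x^NA\in Z\}$ is a cylinder in $\Phi$ of measure $C_\Phi[Z]\,\mathbb L^{-(n-1)Nd}$.*

*Proof.* Fix $m>Nd$ and put $l=\dim A/\mathfrak m^m$. Each $J\in Z$ has colength $Nd$, so $\mathfrak m^m\subset\mathfrak mJ$. By Nakayama's lemma, the condition $I(\phi)+x^NA=J$ depends only on $\phi\bmod\mathfrak m^m$. By the fibration principle, it suffices to treat a single $J$ defined over a perfect field $F$.

(a) The condition says that the $f_i$ lie in $J$ and give a basis of the $(n-1)$-dimensional space (9). The jets of such tuples have class $(q)_{n-1}\mathbb L^{(n-1)(l-Nd)}$. Dividing by $\mathbb L^{(n-1)(l-1)}$ gives the result.

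(b) Put $O=A/x^NA$, $\bar J=JO$, $O'=O/\mathfrak m^mO$ and $l'=\dim O'$. We may count matrices over $O'$. By Hilbert–Burch, the matrices over $O$ with ideal of minors $\bar J$ are the minimal presentations of $\bar J$, and one of them is defined over $F$. Their images over $O'$ therefore form one orbit of
$$\mathcal G=\mathrm{GL}_{p+1}(O')\times\mathrm{GL}_p(O').$$
The stabilizer of $\phi$ is the unit group of the algebra $\mathcal E=\ker\partial$, where $\partial(u,v)=u\phi-\phi v$ on pairs of square matrices over $O'$. We determine the dimension of $\mathcal E$ and show that it is local. Both can be done over the algebraic closure, where we take $\phi$ to present a curve $I$ with $\pi_N(I)=J$.

Over $A$, the cokernel of $\partial$ is $\operatorname{Ext}^1_A(I,I)$. We have $\operatorname{Hom}(I,I)=\operatorname{Hom}(I,A)=A$. The map $\operatorname{Ext}^1(I,A)\to\operatorname{Ext}^1(I,R)$ is bijective, because $I$ has projective dimension one and kills $\operatorname{Ext}^1(I,A)=\operatorname{Ext}^2(R,A)$. The long exact sequence now gives
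$$\operatorname{Ext}^1_A(I,I)\cong\mathcal N_I.$$
This module is free of rank $2d$ over $K[[x]]$. So over $O$, and also over $O'$, the cokernel of $\partial$ is $\mathcal N_I/x^N\mathcal N_I$. It has length $2Nd$ and is killed by $J$.

Lift an element of $\mathcal E$ to a pair $(u,v)$ over $O$. The entries of $\partial(u,v)$ lie in $\mathfrak m\bar J$, so $\partial(u,v)\in\mathfrak m\operatorname{im}\partial$. After changing $(u,v)$ by matrices with entries in $\mathfrak m$, we obtain an endomorphism of the minimal resolution of $\bar J$. Since $\bar J$ has grade two, $\operatorname{End}\bar J=O$. So this endomorphism is homotopic to a scalar, and hence is scalar modulo $\mathfrak m$.

Thus $\mathcal E$ is local with residue field $F$. Its unit group is an extension of $\mathbb G_m$ by a split unipotent group, so its torsors are Zariski locally trivial. The orbit therefore has class
$$\frac{[\mathcal G]}{[\mathcal E^\times]}=\frac{(q)_p(q)_{p+1}}{1-q}\,\mathbb L^{p(p+1)l'-2Nd}.$$
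Dividing by $\mathbb L^{p(p+1)(l'-1)}$ gives the result. ∎

**Cylinders.** Let $\Sigma\subset\mathcal C_B$ be a cylinder of curves of type $\Phi$, and let $N$ be large. Suppose $I(\phi)+x^NA=J\in\pi_N\Sigma$. Then $A/I(\phi)$ is Cohen–Macaulay of dimension one with parameter $x$, so $I(\phi)$ is a lift of $J$. By Proposition 3(a) it lies in $\Sigma$. Lemma 5 and (3) now give
$$\nu\{\phi:I(\phi)\in\Sigma\}=C_\Phi\,\eta(\Sigma)=C_\Phi\int_\Sigma\mathbb L^{\rho-(n-2)r}\,d\mu. \tag{10}$$

The exponent is bounded on $\mathcal C_B$. So by (10), cylinders of small measure in $\mathcal C_B$ have preimages of small measure in $\Phi$. It follows that (10) extends to measurable subsets of $\mathcal C_B$. To let $B\to\infty$ we use a genericity argument of the kind introduced by Tougeron.

**Lemma 6.** *The codimension of the cylinder $D_B=\{\phi:I(\phi)\notin\mathcal C_B\}$ tends to infinity with $B$.*

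*Proof.* Call a point of the zero scheme of $I(\phi)$ *bad* if $X$ is singular there, or if the restriction of $x$ to the zero scheme is ramified there. Then $I(\phi)$ is a curve exactly when $o$ is the only possible bad point in $\operatorname{Spec}A$. Indeed, in that case the zero scheme is one-dimensional and generically reduced, and it is Cohen–Macaulay, hence reduced.

The bad locus is defined by $I(\phi)$, $\mathfrak j$ and Jacobian minors, whose coefficients are polynomials in those of $\phi$. Having finite colength is an open condition on such a family of ideals. Hence the set of $\phi$ that define curves is open in $\Phi$.

Suppose the codimensions are bounded. The closures of the $D_B$ decrease, so for large $B$ they have a common irreducible component $\Gamma$, which is a cylinder. The generic point of $\Gamma$ lies in every $D_B$. By openness, no point of $\Gamma$ defines a curve. So some jet modulo $\mathfrak m^m$ has no extension that defines a curve.

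Choose a polynomial representative of this jet, and add to its entries general combinations of the monomials of degrees $m$ and $m+1$. These perturbations realize arbitrary first-order jets at every point $a\neq o$ of $X$. In both cases (a) and (b), passing through $a$ is an irreducible condition of codimension $n-1$.

Let $X^\circ$ be the dense open set where $X$ is smooth and $dx\ne0$. For $a\in X^\circ$, being bad at $a$ is a further proper closed condition, so it has codimension at least $n$. Also $\dim(X\setminus X^\circ)\le n-1$. Counting dimensions, a general perturbation has finitely many bad points. It therefore defines a curve, which is a contradiction. ∎

Apply (10) to $\Sigma\cap\mathcal C_B$ and let $B\to\infty$. By Lemma 6 the left sides converge to $\nu\{\phi:I(\phi)\in\Sigma\}$. Since $C_\Phi$ is a unit of $\mathcal M$, the integrals converge too. Substituting A(2) and A(3) proves Theorem B. ∎

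## 6. Applications

**Corollary 7 (number of equations of a space curve).** *Let $\Sigma_p$ be the set of curves in $\mathbb A^3$ whose ideal needs exactly $p+1$ generators. Then*
$$\int_{\Sigma_p}\mathbb L^{-r}\,d\mu=\frac{(1-q)\,q^{p(p+1)}}{(q)_p(q)_{p+1}}.$$

*Proof.* By Lemma 6, the left side of Theorem B(b) equals $1$ for $\Sigma=\Sigma_p$. ∎

For $p=2$, the leading term $q^6$ comes from three general smooth branches. Let $p=0$ stand for the empty curve. The Durfee rectangle identity
$$\sum_{p\ge0}\frac{q^{p(p+1)}}{(q)_p(q)_{p+1}}=\frac1{(q)_\infty} \tag{11}$$
shows that the normalized distribution of $p$ is $(q)_\infty\,q^{p(p+1)}/\bigl((q)_p(q)_{p+1}\bigr)$. This is the Cohen–Lenstra rank law: the limiting distribution of the corank of a random $(m+1)\times m$ matrix over a field with $\mathbb L$ elements.

**Corollary 8 (hypersurface sections).** *Let $Z$ be a constructible set of ideals of colength $d\ge1$ in $A/xA$. Assume either that $X=\mathbb A^3$, or that $X$ is Cohen–Macaulay and the ideals in $Z$ have $n-1$ generators. Then*
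$$\int_{\{I:\ (I+xA)/xA\,\in Z\}}\mathbb L^{\rho-(n-2)r}\,d\mu=[Z]\,\mathbb L^{-(n-1)d}.$$

*Proof.* Split $Z$ according to the number of generators. Every member of $Z$ is the reduction of some $I(\phi)$. By Lemma 6 we may choose $\phi$ so that $I(\phi)$ is a curve. Now compare Theorem B with Lemma 5 for $N=1$, using (9). ∎

For $X=\mathbb A^3$ and $Z$ the whole punctual Hilbert scheme, this is a form of the McKay correspondence for $\mathfrak S_d$; compare [WY]. For a smooth surface it concerns principal Hilbert schemes of plane curves; compare [Go, KOW].

The last application involves no ambient space. Let $\mathcal T^n_{r,\delta}$ be the set of local subalgebras $R\subset S$ of codimension $\delta$ that are complete intersections of embedding dimension $n$. They contain $t^{2\delta}S$, so they form a subset of one of Ishii's moduli spaces of subrings [Is]. Quotient stacks have classes in $\mathcal M$, and these classes are multiplicative for affine bundles and $\mathrm{GL}_n$-torsors [Ek].

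**Corollary 9 (mass formula).** *For $n\ge2$, with quotients taken as stacks,*
$$\sum_{r,\delta}[\mathcal T^n_{r,\delta}/G_r]\,\mathbb L^{2r-1-3\delta}=\frac{q^{n(n-1)}}{(q)_{n-1}(q)_n}.$$

*Proof.* Take $X=\mathbb A^n$, and let $\Sigma$ consist of the complete intersection curves with $I\subset\mathfrak m^2$. By Lemma 6, the left side of Theorem B(a) is $q^{n(n-1)}$.

The $r$-arcs with image $R\in\mathcal T^n_{r,\delta}$ are the $n$-tuples in $\mathfrak m_R$ that give a basis of $\mathfrak m_R/\mathfrak m_R^2$. For $B\ge\max(r,2\delta)$ a general such tuple parametrizes a curve in $\mathcal C_B$. So $\mathcal T^n_{r,\delta}$ is the image of a cylinder, and is constructible.

Over strata of $\mathcal T^n_{r,\delta}$, the high-order jets of these tuples form a $G_r$-equivariant affine bundle over a frame bundle. The group $G_r$ acts freely on them, since an element fixing such a jet fixes the jets of all elements of $t^{2\delta}S$. The space $\mathfrak m_R$ has codimension $\delta-r+1$ in $tS$. Hence these arcs have measure
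$$[\mathcal T^n_{r,\delta}/G_r]\,(q)_n\,q^{n(\delta-r+1)}.$$
For fixed $r,\delta$ and large $B$, those outside $\mathcal C_B$ satisfy $t^B\notin\dot xS$, so their measure tends to zero.

The integral in Theorem B(a) is a convergent sum of classes of varieties times powers of $\mathbb L$, so it may be regrouped by $(r,\delta)$. We obtain
$$q^{n(n-1)}=(q)_{n-1}(q)_n\sum_{r,\delta}[\mathcal T^n_{r,\delta}/G_r]\,\mathbb L^{\,n-1+(n-3)\delta-(n-2)r-n(\delta-r+1)}.$$
The exponent equals $2r-1-3\delta$. ∎

The smooth germ has mass $\mathbb L/(\mathbb L-1)$, which is the case $n=1$ of the same formula. By (11), the total mass of all complete intersection curve germs is $\prod_{i\ge1}(1-\mathbb L^{-i})^{-1}$.

## References

- **[BK]** M. Brion, S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Birkhäuser, 2005.
- **[CDG]** A. Campillo, F. Delgado, S. M. Gusein-Zade, *Multi-index filtrations and motivic Poincaré series*, arXiv:math/0406240.
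- **[CNS]** A. Chambert-Loir, J. Nicaise, J. Sebag, *Motivic Integration*, Birkhäuser, 2018.
- **[De]** P. Deligne, *Intersections sur les surfaces régulières*, SGA 7 II, Exposé X.
- **[DL1]** J. Denef, F. Loeser, *Germs of arcs on singular algebraic varieties and motivic integration*, Invent. Math. 135 (1999).
- **[DL2]** J. Denef, F. Loeser, *Motivic integration, quotient singularities and the McKay correspondence*, Compositio Math. 131 (2002).
- **[Ei]** D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.
- **[Ek]** T. Ekedahl, *The Grothendieck group of algebraic stacks*, arXiv:0903.3143.
- **[El]** J. Elias, *A moduli scheme of embedded curve singularities*, arXiv:0710.2725.
- **[GLM]** S. M. Gusein-Zade, I. Luengo, A. Melle-Hernández, *Integration over spaces of non-parametrized arcs and motivic versions of the monodromy zeta function*, arXiv:math/0407201.
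- **[Go]** E. Gorsky, *On the motivic measure on the space of functions*, arXiv:math/0701374.
- **[Is]** S. Ishii, *Moduli of subrings of a local ring*, J. Algebra 67 (1980).
- **[KOW]** O. Kivinen, A. Oblomkov, D. Wyss, *Discriminants and motivic integration*, arXiv:2503.18449.
- **[KW]** E. Kunz, R. Waldi, *Regular Differential Forms*, Contemp. Math. 79, AMS, 1988.
- **[WY]** M. M. Wood, T. Yasuda, *Mass formulas for local Galois representations and quotient singularities I*, arXiv:1309.2879.
- **[Ya]** T. Yasuda, *Motivic versions of mass formulas by Krasner, Serre and Bhargava*, arXiv:2408.13481.
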